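\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\whp}{\textbf{whp}}

\title{A Short Proof of the Zehavi--Itai Conjecture for Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Zehavi and Itai from 1989 asserts that every vertex of a $k$-connected graph is the root of $k$ independent spanning trees. Dragani\'c, Frankston, Krivelevich, Pokrovskiy and Yepremyan proved it for random graphs: if $C\log n/n\le p\le 0.99$, then with high probability $G\sim G(n,p)$ has $\delta(G)$ independent spanning trees at every root.

We give a short, self-contained proof of their theorem, in the wider range $np(1-p)\ge C\log n$. It rests on a rule for choosing parents that wastes no edge at any vertex. As a result, vertices of small degree need no special treatment, and a single argument covers the whole range of $p$.
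\end{abstract}

\section{Introduction}

Let $r$ be a vertex of a graph $G$. Each spanning tree of $G$ provides one path from $r$ to every other vertex $v$. Spanning trees $T_1,\dots,T_k$ are called \emph{independent spanning trees} (\emph{ISTs}) rooted at $r$ if, for every $v$, no two of the $k$ resulting $r$--$v$ paths have a common internal vertex. Such trees allow $r$ to reach every surviving vertex after up to $k-1$ other vertices fail, and the survey~\cite{CWF} describes their many uses in network design. The central question about them is the following conjecture~\cite{ZI}, in which $\kappa(G)$ denotes the vertex-connectivity of $G$.

\begin{conj}[Zehavi--Itai]\label{conj}
For every graph $G$ and every $r\in V(G)$, there are $\kappa(G)$ ISTs rooted at $r$.
\end{conj}

Menger's theorem supplies the required paths for each $v$ separately, and the difficulty is to assemble them into trees. This has been done for connectivity two~\cite{IR}, three~\cite{CM,ZI} and four~\cite{CLY}. For a general $k$-connected graph on $n$ vertices, packing connected dominating sets gives $\Omega(k/\log^2 n)$ ISTs~\cite{CGGHK}.

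Dragani\'c and Krivelevich~\cite{DK} proposed studying the conjecture in random graphs. For $G\sim G(n,p)$ we have $\kappa(G)=\delta(G)$ with high probability (\whp{})~\cite{BT}, so the aim is to find $\delta(G)$ trees. Hollom, Lichev, Mond, Portier and Wang~\cite{HLMPW} found $(1-o(1))np$ trees when $np=\omega(\log n)$. Independently, Dragani\'c, Frankston, Krivelevich, Pokrovskiy and Yepremyan~\cite{DFKPY} obtained the exact result.

\begin{thm}[\cite{DFKPY}]\label{thm:known}
There is a constant $C>1$ for which the following holds. If $C\log n/n\le p\le 0.99$ and $G\sim G(n,p)$, then \whp{} every vertex of $G$ is the root of $\delta(G)$ ISTs.
\end{thm}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:known}. We prove the following slightly stronger statement, which implies it with $C=240000$.

\begin{thm}\label{thm:main}
If $np(1-p)\ge 2400\log n$ and $G\sim G(n,p)$, then with probability $1-O(1/n)$ every vertex of $G$ is the root of $\delta(G)$ ISTs.
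\end{thm}

Our general plan comes from~\cite{DFKPY} and~\cite{HLMPW}. One grows disjoint connected \emph{cores}, one for each tree, from the neighbours of $r$. A vertex $v$ is attached directly to the cores in which it has a neighbour. It reaches each remaining core through an intermediate vertex, and these vertices are chosen by a matching. We use paths as cores, following~\cite{DFKPY}, and we take the core size $\Theta(1/p)$ and the two-round exposure from~\cite{HLMPW}.

Both papers require the intermediate vertices to lie outside all cores. A vertex with two neighbours in the same core then loses an edge, which a vertex of degree $\delta(G)$ cannot afford. In~\cite{HLMPW} this loss is absorbed by the error term. In~\cite{DFKPY}, controlling it is the main part of the proof. After a separate argument for dense graphs, the authors expose $G$ in three rounds and use the second-order asymptotics of $\delta(G)$ to single out the vertices of small degree. They then route the cores around these vertices and their neighbours, and randomize the position of the cores to bound the loss at all other vertices.

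Our observation is that the loss need not occur. If $v$ is attached to its \emph{first} neighbour along a core, then its route to the root avoids all its other neighbours on that core. Those neighbours can therefore serve as intermediate vertices for $v$ in other trees. Every tree now costs $v$ exactly one neighbour, so the trivial inequality $d(v)\ge\delta(G)$ replaces all of the steps just listed. The only results we quote in the proof are Hall's theorem and the Chernoff bounds.

\section{Preliminaries}

\subsection{Notation}
We write $N(v)$ and $d(v)$ for the neighbourhood and the degree of a vertex $v$, always taken in $G$, and $\delta(G)$ for the minimum degree. The random graph $G(n,p)$ has vertex set $[n]=\{1,\dots,n\}$, and its edges are present independently with probability $p$. Logarithms are to base $e$, implied constants are absolute, and $n$ is assumed to be sufficiently large.

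\subsection{Properties of random graphs}

We need two special cases of the Chernoff bounds (see~\cite[Theorem~2.1]{JLR}).

\begin{thm}[Chernoff bounds]\label{thm:chernoff}
If $X$ is a binomial random variable with mean $\mu$, then $\Pr[X\le \mu/2]\le e^{-\mu/8}$ and $\Pr[X\ge 2\mu]\le e^{-\mu/3}$.
\end{thm}

We also need the standard fact that a dense random bipartite graph has a matching covering its smaller side. We include the usual proof (compare~\cite[Section~4.1]{JLR}).

\begin{lem}\label{lem:matching}
Let $H$ be a random bipartite graph with parts $A$ and $B$, where $|A|\le |B|$ and $400\log n\le |B|\le n$. Suppose that its edges appear independently, and that each possible edge is absent with probability at most $e^{-1/32}$. Then with probability $1-O(n^{-4})$, $H$ has a matching covering $A$.
\end{lem}

\begin{proof}
If there is no such matching, then Hall's theorem gives nonempty sets $X\subseteq A$ and $Y\subseteq B$ with $|X|+|Y|=|B|+1$ and no edge between them. Let $s=\min\{|X|,|Y|\}$. The larger of the two sets has size at least $|B|/2$, and it omits fewer than $s$ vertices of its part. So for each $s$ there are at most $2n^{2s}$ choices of $(X,Y)$, and each spans no edge with probability at most $e^{-s|B|/64}\le n^{-6s}$. The failure probability is therefore at most $\sum_{s\ge1}2n^{-4s}=O(n^{-4})$.
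\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We begin with a deterministic criterion for the existence of ISTs. A \emph{$k$-spider at $r$} is a family of vertex-disjoint paths $P_1,\dots,P_k$ in $G-r$, where each $P_i$ starts at a neighbour $r_i$ of $r$. The vertices of $P_i$ are ordered starting from $r_i$. The paths need not be induced, and may consist of a single vertex.

\begin{defn}\label{def:good}
Fix a $k$-spider at $r$. For a vertex $v\ne r$, let $I(v)$ be the set of $i\in[k]$ such that $P_i$ contains neither $v$ nor a neighbour of $v$. For $i\in[k]\setminus I(v)$, set
\[
f_i(v)=\begin{cases}
r & \text{if } v=r_i,\\
\text{the first vertex of $P_i$ adjacent to $v$ in $G$} & \text{otherwise.}
\end{cases}
\]
Let $B(v)=N(v)\setminus\{f_i(v): i\in[k]\setminus I(v)\}$. Let $H_v$ be the bipartite graph with parts $I(v)$ and $B(v)$ in which $i$ is joined to $u$ if $u$ has a neighbour on $P_i$. The spider is \emph{good} if $H_v$ has a matching covering $I(v)$ for every $v\ne r$.
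\end{defn}

This is a variant of the \emph{nice collections} of~\cite{DFKPY}. The essential difference is that $B(v)$ keeps all the remaining neighbours of $v$, including those on the spider. Since only $k-|I(v)|$ neighbours are removed,
\begin{equation}\label{eq:count}
|B(v)|\ge |I(v)|\qquad\text{whenever } d(v)\ge k.
\end{equation}

\begin{lem}\label{lem:spider}
If a graph $G$ has a good $k$-spider at $r$, then it has $k$ ISTs rooted at $r$.
\end{lem}

\begin{proof}
For each $v\neq r$ fix a matching in $H_v$ covering $I(v)$, and for $i\in I(v)$ let $f_i(v)$ be the partner of $i$. Then $f_1(v),\dots,f_k(v)$ are distinct neighbours of $v$. Indeed, those with $i\notin I(v)$ are distinct because the paths are disjoint, and the others are distinct elements of $B(v)$.

Let $T_i$ consist of the edges $vf_i(v)$ for $v\ne r$. The map $f_i$ sends $r_i$ to $r$, and sends every other vertex of $P_i$ to an earlier one. It takes any vertex outside $V(P_i)\cup\{r\}$ into this set in at most two steps. So iterating $f_i$ always leads to $r$. Thus $T_i$ is a spanning tree in which $f_i(v)$ is the parent of $v$.

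Fix $v\ne r$. On the path from $v$ to $r$ in $T_i$, all internal vertices after $f_i(v)$ lie on $P_i$. None of them is adjacent to $v$: if $i\in I(v)$, then $v$ has no neighbour on $P_i$, and otherwise they precede the first such neighbour. Hence the interior of this path is contained in
\[
\{f_i(v)\}\cup\big(V(P_i)\setminus N(v)\big).
\]
These $k$ sets are pairwise disjoint, since the $f_i(v)$ are distinct elements of $N(v)$ and the $P_i$ are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a vertex $r$ and an integer $1\le k\le 2np$. We will show that
\begin{equation}\label{eq:goal}
\Pr\big[\delta(G)\ge k\text{ and $G$ has no good $k$-spider at $r$}\big]=O(n^{-3}).
\end{equation}
Theorem~\ref{thm:chernoff}, applied to the degree of one vertex, gives $\delta(G)\le 2np$ with probability $1-O(1/n)$. So the theorem follows from~\eqref{eq:goal}, a union bound over $r$ and $k$, and Lemma~\ref{lem:spider}.

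Write $G=G_1\cup G_2$, where $G_1$ and $G_2$ are independent copies of $G(n,q)$ with
\[
1-q=\sqrt{1-p}\le e^{-p/2}.
\]
Fix a set $W\subseteq[n]\setminus\{r\}$ of size $\lceil n/2\rceil$, and put $\ell=\lceil 1/(16p)\rceil$. We use $G_1$ to grow a spider into $W$, and $G_2$ to find the matchings.

\medskip
\noindent\textbf{Exposing $G_1$ and growing the spider.}
Expose $N(r)$. We may assume that $d(r)\ge k$, as otherwise the event in~\eqref{eq:goal} does not occur. Start with $k$ one-vertex paths $r_1,\dots,r_k$, given by the $k$ smallest neighbours of $r$. Extend the paths in turn until each has $\ell$ vertices. In each step, expose the $G_1$-edges from the last vertex of the current path to the vertices of $W$ not yet on any path, and append the smallest neighbour found.

If $\ell=1$, there is nothing to do. Otherwise $\ell\le 1/(8p)$, so $k\ell\le n/4$, and at least $n/4$ vertices of $W$ are available in every step. No pair is examined twice. Hence the procedure gets stuck with probability at most
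\[
n(1-q)^{n/4}\le ne^{-np/8}=O(n^{-3}).
\]
When it succeeds, it produces a $k$-spider whose vertices all lie in $N(r)\cup W$.

\medskip
\noindent\textbf{Exposing $G_2$ and finding the matchings.}
Fix $v\ne r$. Let $X_v$ be the set of vertices outside $W\cup\{r,v\}$ that are adjacent to $v$ but not to $r$. With no conditioning, $|X_v|$ is binomial with mean at least $np(1-p)/3\ge 800\log n$. By Theorem~\ref{thm:chernoff},
\[
\Pr\big[|X_v|<400\log n\big]\le n^{-100}.
\]

Now condition on all of $G_1$, and on the status in $G_2$ of every pair containing $r$ or $v$. This determines $N(r)$, $N(v)$ and the outcome of the procedure. Suppose that the procedure succeeded, that $d(v)\ge k$, and that $|X_v|\ge400\log n$. The sets $I(v)$ and $B(v)$ are then determined too. The set $X_v$ avoids both $r$ and the spider, so $X_v\subseteq B(v)$. Together with~\eqref{eq:count}, this gives
\[
|B(v)|\ge\max\{|I(v)|,\,400\log n\}.
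\]

Define a subgraph $H'_v$ of $H_v$ as follows. Join $i\in I(v)$ to $u\in B(v)\setminus\{r\}$ if $G_2$ has an edge between $u$ and $P_i$. If $r\in B(v)$, join it to every $i\in I(v)$, which is allowed because $r$ is adjacent to $r_i$. By the definition of $I(v)$, the sets $\bigcup_{i\in I(v)}V(P_i)$ and $B(v)\setminus\{r\}$ are disjoint, and neither contains $r$ or $v$. So the possible edges $iu$ with $u\ne r$ depend on pairwise disjoint sets of $\ell$ pairs, none of which has been exposed in $G_2$. These edges therefore appear independently, and each is absent with probability
\[
(1-q)^\ell\le e^{-p\ell/2}\le e^{-1/32}.
\]
By Lemma~\ref{lem:matching}, with conditional probability $1-O(n^{-4})$ the graph $H'_v$, and hence $H_v$, has a matching covering $I(v)$.

Summing over $v$, and adding the probability that the procedure gets stuck, we bound the left-hand side of~\eqref{eq:goal} by $n\big(n^{-100}+O(n^{-4})\big)+O(n^{-3})=O(n^{-3})$, as required.
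\end{proof}

\section{Concluding Remarks}

Some authors require the $r$--$v$ paths in a family of ISTs to be distinct as well as internally disjoint (see, for example,~\cite{Mon}). This is an additional condition when $v$ is adjacent to $r$. Our trees satisfy it, because each $v\ne r$ has a different parent in each tree. Under this convention the number $\delta(G)$ is best possible for every root.

The paper~\cite{DFKPY} also contains a separate, asymptotic result for $(n,d,\lambda)$-graphs, which we have not addressed. Lemma~\ref{lem:spider} holds in every graph and needs no slack in the degrees, so it may be of use in proving Conjecture~\ref{conj} exactly for regular expanders. It would also be interesting to know whether good spiders exist all the way down to the connectivity threshold of $G(n,p)$, a range left open both in~\cite{DFKPY} and here.

\end{document}
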